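\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tcan}{\widetilde{\mathrm{can}}}
\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\su}[1]{{}^{[#1]}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Principal extensions and the cointegral pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Brzezi\'nski's theorem that a bijective entwining of an algebra with a coseparable coalgebra containing a group-like element yields a principal extension whenever the lifted canonical map is surjective. A cointegral is extended to a pairing on the associated coring. This pairing plays the part of the trace form of classical Galois theory, and both the Galois condition and equivariant projectivity are read off from one dual basis formula. A direct proof of the characterisation of principal comodules is also included.
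\end{abstract}
\maketitle

\section{Introduction}

Schneider's structure theorem \cite[Theorem~I]{Sch} describes circumstances in which the surjectivity of the canonical map of a comodule algebra forces its bijectivity. A version for entwining structures is the main theorem of \cite{Brz:gal}, where it appears as Theorem~4.6. It states that if an algebra $A$ is bijectively entwined with a coseparable coalgebra $C$ containing a group-like element, and the lifted canonical map $A\ot A\to A\ot C$ is onto, then $A$ is a principal extension of its coinvariants.

The proofs of this theorem known to us have two stages. First a colinear splitting of the lifted canonical map is produced, and then a separate result converts the splitting into principality. In \cite{Brz:gal} the first stage is a calculation with the entwining map and its inverse, and the second is a characterisation of principal comodules of corings, proved by means of adjoint functors. The approach of Schauenburg and Schneider \cite[Theorems~2.2 and~5.9]{SchSch} uses the adjunction for entwined modules instead. The most direct earlier proof is that of Beggs and Brzezi\'nski \cite{BegBrz}, reproduced in \cite{BrzHaj:gal}. It equips $A$ with a left coaction, writes down a map $\ell:C\to A\ot A$, and checks that $\ell$ is colinear on both sides and splits the canonical map. It then invokes the theorem that such a {\em strong connection form} implies principality \cite[Theorem~3.7, Corollary~3.8]{BohBrz}; see also \cite{HajWag}.

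The aim of this paper is to show that both stages can be dispensed with. When the entwining map is bijective, the coring $\cC=A\ot C$ is freely generated by $C$ as a left and as a right $A$-module. A cointegral $C\ot C\to k$ therefore extends to a pairing $\cC\times\cC\to A$, and its defining identity extends with it by linearity. In Section~\ref{sec.main} we observe that this identity makes the pairing restrict to a form on $A$ with values in the coinvariants. An {\em arbitrary} linear splitting of the canonical map then supplies a dual basis, from which the theorem follows in a few lines. The proof uses no left coaction, no identities for the inverse entwining map, no colinear splitting of the canonical map and no commutation of coinvariants with tensor products. It relies only on the definitions recalled in Section~\ref{sec.review}. Section~\ref{sec.comod}, which is independent of Section~\ref{sec.main}, treats the characterisation of principal comodules \cite[Theorem~4.4]{Brz:gal}.

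Several ingredients have a history. Deducing the Galois condition from a dual basis built out of a trace is the classical argument for finite groups \cite{CHR} and finite Hopf algebras \cite{KreTak}. The use of a bijective entwining to extend maps from $C$ to $\cC$ goes back to Doi \cite{Doi}, cf.\ \cite[Lemma~2.1]{SchSch}. The values of our form are values of a connecting map in the Morita context of a coring \cite{CVW}. The closing step, which makes a module section colinear, is the averaging used in \cite{Brz:gal}, and the section so obtained agrees with that of \cite{BegBrz}. What we contribute is the route to it through Lemma~\ref{lem.pair}.

\section{Review of entwining structures and principal extensions}
\label{sec.review}

The letter $k$ denotes a field and $\ot$ means $\ot_k$. Algebras are associative and unital, with product $\mu$. For a coalgebra or a coring we write $\Delta(c)=\sum c\sw1\ot c\sw2$ for the coproduct and $\eps$ for the counit. An object and its identity map share a symbol.

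An {\em entwining structure} $(A,C)_\psi$ \cite{BrzMaj} is given by an algebra $A$, a coalgebra $C$ and a linear map $\psi:C\ot A\to A\ot C$ such that
\begin{align}
\psi\circ(C\ot\mu)&=(\mu\ot C)\circ(A\ot\psi)\circ(\psi\ot A), & \psi(c\ot1)&=1\ot c, \label{ent1}\\
(A\ot\Delta)\circ\psi&=(\psi\ot C)\circ(C\ot\psi)\circ(\Delta\ot A), & (A\ot\eps)\circ\psi&=\eps\ot A. \label{ent2}
\end{align}
These axioms express the fact that $\cC=A\ot C$ is an $A$-coring (cf.\ \cite{Brz:str}). Namely, \eqref{ent1} makes $\cC$ an $A$-bimodule with $a(a'\ot c)b=aa'\psi(c\ot b)$. We abbreviate $1\ot c\in\cC$ to $c$, so that
$$
ac=a\ot c,\qquad ca=\psi(c\ot a).
$$
Under the identification $\cC\ot_A\cC=A\ot C\ot C$, the equations \eqref{ent2} say precisely that the left $A$-linear maps
$$
\Delta:\cC\to\cC\ot_A\cC,\quad ac\mapsto\sum ac\sw1\ot_Ac\sw2,\qquad \eps:\cC\to A,\quad ac\mapsto a\eps(c),
$$
are also right $A$-linear.

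Let $e\in C$ be a group-like element. Then, for all $a\in A$,
\begin{equation}\label{group}
\Delta(ea)=e\ot_Aea,\qquad \Delta(ae)=ae\ot_Ae,\qquad \eps(ea)=a.
\end{equation}
The first and last of these show that $\varrho(a)=ea=\sum a\sw0\ot a\sw1$ is a right $C$-coaction on $A$. In the present notation its coassociativity reads
\begin{equation}\label{coass}
\sum ea\sw0\ot a\sw1=\sum a\sw0a\sw1\ot a\sw2\in\cC\ot C.
\end{equation}
The subalgebra of {\em coinvariants} is
$$
S=\{s\in A\mid \varrho(sa)=s\varrho(a)\ \text{for all } a\in A\}=\{s\in A\mid es=se\}.
$$
The {\em lifted canonical map} is the $A$-bimodule map
$$
\tcan:A\ot A\to\cC,\qquad a\ot b\mapsto a\varrho(b)=aeb.
$$
It induces the {\em canonical map} $\can:A\ot_SA\to\cC$.

\begin{definition}[\cite{BrzHaj:che}]\label{def.principal}
The inclusion $S\subseteq A$ is a {\em principal $C$-extension} if:
\begin{enumerate}
\item $\can$ is bijective;
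\item the product $S\ot A\to A$ has a left $S$-linear, right $C$-colinear section;
\item the map $C\ot A\to A\ot C$, $c\ot a\mapsto\can(\can^{-1}(1\ot c)a)$, is bijective;
\item the map in (3) sends $e\ot a$ to $\varrho(a)$, for all $a\in A$.
\end{enumerate}
\end{definition}

Finally, $C$ is {\em coseparable} if it admits a {\em cointegral}, that is, a linear map $\delta:C\ot C\to k$ such that, for all $c,d\in C$,
\begin{equation}\label{coint}
\sum c\sw1\delta(c\sw2\ot d)=\sum\delta(c\ot d\sw1)d\sw2,\qquad \sum\delta(c\sw1\ot c\sw2)=\eps(c).
\end{equation}

\section{Principal extensions by coseparable coalgebras}
\label{sec.main}

This section is devoted to the following theorem.

\begin{theorem}[{\cite[Theorem~4.6]{Brz:gal}}]\label{thm.main}
Let $(A,C)_\psi$ be an entwining structure over a field, with $\psi$ bijective and $C$ coseparable. Let $e\in C$ be group-like and let $C$ coact on $A$ by $\varrho(a)=\psi(e\ot a)$. If $\tcan$ is surjective, then $S\subseteq A$ is a principal $C$-extension.
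\end{theorem}

The tool for the proof is the extension of a cointegral $\delta$ to $\cC$.

\begin{lemma}\label{lem.pair}
If $\psi$ is bijective, then the formula
$$
\pair{ac}{db}=a\,\delta(c\ot d)\,b,\qquad a,b\in A,\quad c,d\in C,
$$
defines a $k$-bilinear map $\cC\times\cC\to A$. For all $a,b\in A$, $c\in C$ and $u,v\in\cC$,
\begin{enumerate}
\item[(a)] $\pair{au}{vb}=a\pair{u}{v}b$;
\item[(b)] $\pair{ea}{be}\in S$;
\item[(c)] $\varrho(\pair{ea}{c})=\sum\pair{ea}{c\sw1}\ot c\sw2$;
\item[(d)] $\sum\pair{ea\sw0}{a\sw1}=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a\ot c\mapsto ac$ is an isomorphism of left $A$-modules $A\ot C\to\cC$, and $\psi:d\ot b\mapsto db$ is an isomorphism of right $A$-modules $C\ot A\to\cC$. Hence the pairing is well defined and satisfies (a).

By (a), both sides of the equation
$$
\sum u\sw1\pair{u\sw2}{v}=\sum\pair{u}{v\sw1}v\sw2
$$
are well-defined elements of $\cC$. Since $\Delta$ is a bimodule map, both are left $A$-linear in $u$ and right $A$-linear in $v$. They agree for $u,v\in C$ by \eqref{coint}, so they agree for all $u,v\in\cC$. Taking $u=ea$ and using \eqref{group} we obtain
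$$
e\pair{ea}{v}=\sum\pair{ea}{v\sw1}v\sw2 .
$$
For $v=be$ this is $e\pair{ea}{be}=\pair{ea}{be}e$, which is (b). For $v=c$ it is (c). Lastly, \eqref{coass} and \eqref{coint} give $\sum\pair{ea\sw0}{a\sw1}=\sum a\sw0\delta(a\sw1\ot a\sw2)=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
As $\tcan$ is onto and $k$ is a field, there is a linear map
$$
\tau:C\to A\ot A,\quad c\mapsto\sum c\su1\ot c\su2,\qquad\text{with}\quad \sum c\su1e\,c\su2=c.
$$
By Lemma~\ref{lem.pair}(b) we may define
$$
\sigma_0:A\to S\ot A,\qquad a\mapsto\sum\pair{ea\sw0}{a\sw1\su1e}\ot a\sw1\su2 .
$$
This map is left $S$-linear, because $\varrho$ is and because $\pair{esa}{v}=s\pair{ea}{v}$ for $s\in S$. It is a section of the product, since (a) and (d) yield the dual basis formula
\begin{equation}\label{dual}
\sum\pair{ea\sw0}{a\sw1\su1e}\,a\sw1\su2=\sum\pair{ea\sw0}{a\sw1}=a .
\end{equation}
We now check the conditions of Definition~\ref{def.principal}.

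(1) Consider the left $A$-linear map
$$
\chi:\cC\to A\ot_SA,\qquad ac\mapsto\sum\pair{ac\sw1}{c\sw2\su1e}\ot_Sc\sw2\su2 .
$$
By \eqref{coass}, $\chi(eb)$ is the image of $\sigma_0(b)$ in $A\ot_SA$. Moving the coefficients in $S$ across the tensor sign and using \eqref{dual}, we find $\chi(eb)=1\ot_Sb$. Hence $\chi(aeb)=a\ot_Sb$, and the surjection $\can$ is injective.

(2) The map $\pi:A\ot C\to A$, $a\ot c\mapsto\pair{ea}{c}$, is left $S$-linear. It is right $C$-colinear by (c), and $\pi\circ\varrho=A$ by (d). Thus
$$
\sigma:\ A\xrightarrow{\ \varrho\ }A\ot C\xrightarrow{\ \sigma_0\ot C\ }S\ot A\ot C\xrightarrow{\ S\ot\pi\ }S\ot A
$$
is a composite of left $S$-linear, right $C$-colinear maps, where $S$ acts on the first tensor factor and $C$ coacts on the last. By the $S$-linearity of $\pi$,
$$
\mu\circ\sigma=\pi\circ((\mu\circ\sigma_0)\ot C)\circ\varrho=\pi\circ\varrho=A .
$$

(3), (4) Since $\can$ is right $A$-linear, $\can(\can^{-1}(c)a)=ca=\psi(c\ot a)$. Both conditions therefore hold by hypothesis.
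\end{proof}

The field was needed only to choose $\tau$. Over a commutative ring the same proof applies whenever such a linear map $\tau$ exists, with no flatness assumption on $A$ or $C$. The reason is that $\sigma_0$ takes values in $S\ot A$ by construction.

To see the relation with the classical argument, let $C$ be a Hopf algebra with a bijective antipode $\mathsf S$ and an integral $\lambda$, so that $\sum c\sw1\lambda(c\sw2)=\lambda(c)1$ and $\lambda(1)=1$. Let $A$ be a comodule algebra, and take $\psi(c\ot a)=\sum a\sw0\ot ca\sw1$, $e=1$ and $\delta(c\ot d)=\lambda(c\,\mathsf S(d))$. Then $be=\sum\mathsf S^{-1}(b\sw1)b\sw0$ in $\cC$, whence
$$
\pair{ea}{be}=\sum a\sw0b\sw0\lambda(a\sw1b\sw1)=\mathrm{tr}(ab),\qquad \mathrm{tr}=(A\ot\lambda)\circ\varrho .
$$
In general, the pairing in Lemma~\ref{lem.pair}(b) is thus a substitute for the trace form. Note also that, written out in full, $\sigma(a)=\sum a\sw0\ell(a\sw1)$, where
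$$
\ell(c)=\sum\pair{c\sw1}{c\sw2\su1e}\ot\pair{ec\sw2\su2}{c\sw3}.
$$
This is the strong connection form of \cite{BegBrz}. None of its three defining properties had to be verified above.

\section{Principal comodules}
\label{sec.comod}

The characterisation of principal comodules, from which Theorem~\ref{thm.main} was originally derived, also has a proof by a dual basis. It is obtained by adapting to comodules the familiar formula $a\mapsto\sum a\sw0\ell(a\sw1)$ from the theory of strong connections \cite{BrzHaj:che}, \cite{BohBrz}.

In this section $\cC$ is any $A$-coring, and $M$ is a right $\cC$-comodule with coaction $\varrho^M(m)=\sum m\sw0\ot_Am\sw1$, finitely generated and projective as a right $A$-module. Let $S$ be its ring of colinear endomorphisms. The dual module $M^*$ is a left $\cC$-comodule, with coaction ${}^{M^*}\!\varrho(\xi)=\sum\xi\sw{-1}\ot_A\xi\sw0$ determined by
\begin{equation}\label{left}
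\sum\xi\sw{-1}\xi\sw0(m)=\sum\xi(m\sw0)m\sw1,\qquad m\in M.
\end{equation}
The left colinear map
$$
\tcan_M:M^*\ot M\to\cC,\qquad \xi\ot m\mapsto\sum\xi(m\sw0)m\sw1,
$$
induces a morphism of corings $\can_M:M^*\ot_SM\to\cC$ \cite{KaoGom}. One calls $M$ {\em principal} if $\can_M$ is bijective, hence an isomorphism of corings, and $M$ is a projective left $S$-module.

\begin{theorem}[cf.\ {\cite[Theorem~4.4]{Brz:gal}}]\label{thm.comod}
The following conditions are equivalent:
\begin{enumerate}
\item $\tcan_M$ has a left $\cC$-colinear section;
\item $M$ is a principal comodule.
\end{enumerate}
When they hold, $\cC$ is projective, and so flat, as a left $A$-module.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) For any right $A$-module $N$, identify $N\ot_AM^*$ with the space of right $A$-linear maps $M\to N$. By \eqref{left}, the maps $\varrho^M\ot_AM^*$ and $M\ot_A{}^{M^*}\!\varrho$ send $f\in M\ot_AM^*$ to $\varrho^M\circ f$ and $(f\ot_A\cC)\circ\varrho^M$ respectively. Their equaliser is therefore $S$. Since $k$ is a field, after tensoring with $M$ it is $S\ot M$.

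Let $j$ be a colinear section of $\tcan_M$, and consider the left $S$-linear map
$$
\sigma:M\to M\ot_AM^*\ot M,\qquad m\mapsto\sum m\sw0\ot_Aj(m\sw1).
$$
Both maps being equalised send $\sigma(m)$ to $\sum m\sw0\ot_Am\sw1\ot_Aj(m\sw2)$, the second by the colinearity of $j$. Hence $\sigma(m)=\sum_is_i\ot m_i$ with $s_i\in S$. Applying $\xi\in M^*$ to the first factor of $\sigma(m)$ gives
\begin{equation}\label{j}
j(\tcan_M(\xi\ot m))=\sum_i\xi\circ s_i\ot m_i .
\end{equation}
Now $\eps\circ\tcan_M$ is the evaluation map. Applied to \eqref{j} it yields $\xi(m)=\xi(\sum_is_i(m_i))$ for all $\xi$, so $m=\sum_is_i(m_i)$. Thus $M$ is a direct summand of the free $S$-module $S\ot M$. Moreover, the right-hand side of \eqref{j} projects to $\xi\ot_Sm$ in $M^*\ot_SM$. The surjection $\can_M$ therefore has a left inverse and is bijective.

(2)$\Rightarrow$(1) If $\sigma:M\to S\ot M$ is an $S$-linear section of the action, then $(M^*\ot_S\sigma)\circ\can_M^{-1}$ is a left colinear section of $\tcan_M$.

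Under (1), $\cC$ is a direct summand of the projective left $A$-module $M^*\ot M$, which proves the last assertion.
\end{proof}

In \cite{Brz:gal} the flatness of $\cC$ is part of condition (1). That it is not needed for the bijectivity of $\can_M$ was noted in \cite[Remark~2.3]{BTW}.

\end{document}
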